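# The ratios theorem for Plancherel measures and twisted Haar averages on the classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huckleberry, Püttmann and Zirnbauer proved that the Haar average of a product of ratios of characteristic polynomials over $\mathrm O(N)$, $\mathrm{SO}(N)$ or $\mathrm{USp}(N)$ is given by a Weyl-type formula for every $N$. We extend this theorem to Macdonald's three-parameter family of Plancherel measures, which contains the measures $du/\det(1-t\,\mathrm{Ad}\,u)$, and we allow an arbitrary spherical function in the integrand. The formula is again exact for every $N$ and is again a sum over sign changes. For Haar measure we obtain a closed formula twisted by any irreducible character, find its exact range of validity, and evaluate all remaining cases.

## 1. Introduction

Let $K$ be one of the three groups above, and put
$$\mathcal R(u)=\frac{\prod_{i=1}^p\det(1-x_iu)}{\prod_{j=1}^q\det(1-y_ju)},\qquad |y_j|<1 .$$
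The main theorem of [HPZ] evaluates $\int_K\mathcal R\,du$, for $p=q$ and every $N$, as a sum over the inversions $x_i\mapsto x_i^{-1}$. It implies the same formula for $q-p\le N+1$ in the symplectic case and for $q-p\le N-1$ in the orthogonal cases. The earlier proofs [CFS, BG] required $q\le N/2$.

**Other known results.**

* *Haar averages.* Basor and Conrey [BC] gave another proof valid for all $N$. Basor and Morrison [BM] treated Toeplitz plus Hankel determinants with non-even rational symbols. Determinantal formulas for ratios are known when the pair interaction is a squared Vandermonde determinant [BDS, Kr].
* *Twisted averages.* The integrals $\int_K\chi\,\mathcal R\,du$, with $\chi$ irreducible, give the characters of oscillator modules of orthosymplectic Lie superalgebras. They are known as alternating series of hook Schur functions, infinite in general [CZ, CKW]. Large-$N$ limits of twisted averages are in [De].
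* *Plancherel averages.* For connected $K$, and $1/t$ the order of a residue field, $du/\det(1-t\,\mathrm{Ad}\,u)$ is proportional to the unramified Plancherel measure of the split group dual to $K$. It governs Satake parameters in families [ST], and $\mathcal R$ is a ratio of local $L$-factors. Its pair interaction is no longer a squared Vandermonde determinant. For $q\le2$ the denominators can be absorbed into the Koornwinder weight, and the untwisted average follows from Gustafson [Gu] and Mimachi [Mi]. For general $q$ there are series expansions from vanishing integrals [RV], and formulas for inverse Satake transforms through partition functions on the weight lattice of $K$ [Li, Sa]. I know of no analogue of the formula of [HPZ].

**What is new.**

1. Theorem 1 is an exact Weyl-type formula for the whole Plancherel family, for every rank and all $p\ge q$, with an arbitrary spherical twist. In one boundary case only its integral form is asserted. The rank $n$ enters only through $x_i^n$ and $t^n$.
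2. Theorem 2 is a finite Weyl-type formula for character-twisted Haar averages, with a necessary and sufficient condition for its validity. Its untwisted case is the theorem of [HPZ], which we reprove rather than use.

Proposition 3, a more routine residue evaluation, covers all other $(p,q)$. Corollary 4 gives large-rank asymptotics with an exponentially small error.

Integrating one variable at a time along strings of residues is a standard method [HO, BoC]. The operators in Section 3 are Jing's Hall–Littlewood operators [J] in finitely many variables, as in [DK]. The device of sending a numerator variable to zero is taken from [HPZ].

## 2. Results

Fix $0\le t<1$ and $a,b\in[-1,1]$ with $ab\neq1$. We use the following notation.

* $(u)_k=\prod_{m=0}^{k-1}(1-t^mu)$ for $k\in\mathbb N\cup\{\infty\}$, where $0\in\mathbb N$.
* A superscript $\pm$ denotes a product over both signs, as in $(1-xz^\pm)=(1-xz)(1-x/z)$.
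* $X,Y,V$ are the products of the entries of the vectors $x,y,v$.
* $t^ku=(t^{k_i}u_i)_i$, $|k|=\sum k_i$, and $x^\epsilon=(x_i^{\epsilon_i})_i$.
* $[dz]$ is the normalized invariant measure on a torus, the unit torus unless stated otherwise.

### The measures

For $z=(z_1,\dots,z_n)$ put
$$\gamma^A(z)=\prod_{r<s}\frac{1-z_r/z_s}{1-tz_r/z_s},\qquad
\gamma(z)=\gamma^A(z)\prod_{r<s}\frac{1-z_rz_s}{1-tz_rz_s}\prod_r\frac{1-z_r^2}{(1-az_r)(1-bz_r)} .$$
Let $W_n$ be the group of permutations and inversions of the $z_r$. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition, and let **$L$ be its number of nonzero parts**. By [M2, §10], the sums
$$R_\lambda=\sum_{w\in W_n}w\big(z^\lambda/\gamma(z^{-1})\big)$$
form a basis of the $W_n$-invariant Laurent polynomials, and $R_0=(t)_n(ab)_n/(1-t)^n$. The spherical functions and the Plancherel measure are
$$\omega_\lambda=\frac{R_\lambda}{R_0},\qquad d\mu=\frac{R_0}{2^nn!}\,|\gamma(z)|^2\,[dz].$$

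We study
$$I_\lambda(x,y)=\int\omega_\lambda f\,d\mu,\qquad f(z)=\prod_{r=1}^n\frac{\prod_{i=1}^p(1-x_iz_r^\pm)}{\prod_{j=1}^q(1-y_jz_r^\pm)} .$$
This is a polynomial in $x$ and is holomorphic for $|y_j|<1$. Since $f$ and $|\gamma|^2$ are $W_n$-invariant,
$$I_\lambda=\oint z^\lambda\gamma(z)f(z)\,[dz].\tag{1}$$
Integrating successively in $z_1,z_2,\dots$ gives $\oint\gamma\,[dz]=1$, so $\mu$ is a probability measure.

By Weyl's integration formula, $\mu$ is the law of the free eigenvalues $z_r^{\pm1}$ under the normalized measure $du/\det(1-t\,\mathrm{Ad}\,u)$ in the following cases.

| component | $(a,b)$ | fixed eigenvalues |
|---|---|---|
| $\mathrm{USp}(2n)$ | $(\sqrt t,-\sqrt t)$ | none |
| $\mathrm{SO}(2n)$ | $(1,-1)$ | none |
| $\mathrm{SO}(2n+1)$ | $(t,-1)$ | $1$ |
| $\mathrm O^-(2n+1)$ | $(-t,1)$ | $-1$ |
| $\mathrm O^-(2n+2)$ | $(t,-t)$ | $1,-1$ |

The function $\mathcal R$ equals $f$ times the elementary factors from the fixed eigenvalues. Haar measure is the case $t=0$.

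### The main theorem

Define
$$Q_\lambda(y|v)=\oint z^\lambda\gamma^A(z)\prod_{r=1}^n\frac{\prod_i(1-v_i/z_r)}{\prod_j(1-y_j/z_r)}\,[dz].\tag{2}$$
This is a polynomial in $y$ and $v$, a supersymmetric Hall–Littlewood function. If $\lambda_n=0$, integration in $z_n$ simply deletes that variable. Hence $Q_\lambda$ is independent of $n\ge L$, it has degree at most $L$ in each $v_i$, and $Q_0=1$. At $t=0$ it is the hook Schur function
$$s_\lambda(y|v)=\det(h_{\lambda_r-r+s}),\qquad \sum_m h_mw^m=\frac{\prod_i(1-v_iw)}{\prod_j(1-y_jw)} .$$

Put
$$Z(x,y)=\frac{\prod_{i,j}(x_iy_j)_\infty}{\prod_{i\le j}(x_ix_j)_\infty\prod_{i<j}(y_iy_j)_\infty}\cdot\frac{\prod_i(ax_i)_\infty(bx_i)_\infty}{\prod_j(ay_j)_\infty(by_j)_\infty},$$
and, for $k\in\mathbb N^p$,
$$A_k(u;x)=\prod_{i<j}\left[\frac{t^{k_j}u_i-t^{k_i}u_j}{u_i-u_j}\Big(\frac t{u_iu_j}\Big)_{k_i+k_j}\right]\prod_j\frac{\prod_{m=1}^{k_j}(a-t^m/u_j)(b-t^m/u_j)}{\prod_i(tx_i^{\pm}/u_j)_{k_j}} .$$
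Call $x$ *generic* if its entries are nonzero and none of $x_i^2$, $x_ix_j$, $x_i/x_j$ $(i\ne j)$ lies in $t^{\mathbb Z}$.

**Theorem 1.** *Let $p=q\ge1$ and $n\ge0$. The case $q<p$ is included by setting some $y_j=0$.*

**(a)** *Let $0<t<1$, let $x$ be generic, and assume $|ab|\,t^{n-L}<1$. Then*
$$I_\lambda(x,y)=\sum_{\epsilon\in\{\pm1\}^p}\ \prod_ix_i^{n(1-\epsilon_i)}\;Z(x^\epsilon,y)\,\Phi_\lambda(x^\epsilon,y),\tag{3}$$
*where $\Phi_\lambda$ is the absolutely convergent series*
$$\Phi_\lambda(x,y)=\sum_{k\in\mathbb N^p}t^{n|k|}A_k(x;x)\,\frac{(t^{n+1+|k|}Y/X)_\infty}{(t^{n+1-L})_\infty}\,Q_\lambda(y\,|\,t^{-k}x)\prod_{i,j}(y_j/x_i)_{k_i}.$$

**(b)** *For $v=(v_1,\dots,v_p)$ put*
$$C(v)=\frac{\prod_{i<j}(v_iv_j)_\infty\prod_j(av_j)_\infty(bv_j)_\infty}{\prod_{i,j}(v_jx_i^\pm)_\infty},\qquad \Delta(v)=\prod_{i\ne j}(v_i/v_j)_\infty,\qquad \Pi=\prod_{i,j}\frac1{(y_j/v_i)_\infty}.$$
*If $0\le t<1$ and $\max_j|y_j|<\rho<\min_i\min(|x_i|,|x_i|^{-1})$, then*
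$$I_\lambda=\frac{(t)_{n-L}\,(t)_\infty^{p-1}}{p!\;C(y)}\oint_{|v_i|=\rho}\Big(\frac XV\Big)^n(t^{n+1}Y/V)_\infty\,Q_\lambda(y|v)\,\Pi\,C(v)\Delta(v)\,[dv].\tag{4}$$

The inequality in (a) fails only when $ab=-1$ and $L=n$. In particular, it always holds for untwisted averages with $n\ge1$. Part (b) has no such exception.

### Haar measure

**Theorem 2.** *Let $t=0$ and $n,p,q\ge0$. Let $d$ be the number of nonzero entries of $(a,b)$. Put $\kappa=1-ab$ if $L=n$, and $\kappa=1$ otherwise. The identity*
$$\kappa\,I_\lambda(x,y)=\sum_{\epsilon\in\{\pm1\}^p}\prod_ix_i^{n(1-\epsilon_i)}\,Z(x^\epsilon,y)\,s_\lambda(y|x^\epsilon)\tag{5}$$
*holds identically in $x,y$ if and only if $q-p\le2n+1-d-L$.*

At $t=0$, Weyl's character formula identifies $\omega_\lambda$ with the irreducible character $\chi_\lambda$ of $\mathrm{USp}(N)$ or $\mathrm{SO}(N)$. The one exception is $\mathrm{SO}(2n)$ with $L=n$. There $\omega_\lambda$ is the mean of two irreducible characters, which are conjugate under $\mathrm O(2n)$ and so have the same integral against $\mathcal R$.

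Restoring the fixed eigenvalues, Theorem 2 says that
$$\int_{\mathrm{USp}(N)}\chi_\lambda\mathcal R\,du=\sum_\epsilon\frac{\prod_ix_i^{\frac N2(1-\epsilon_i)}\prod_{i,j}(1-x_i^{\epsilon_i}y_j)}{\prod_{i\le j}(1-x_i^{\epsilon_i}x_j^{\epsilon_j})\prod_{i<j}(1-y_iy_j)}\,s_\lambda(y|x^\epsilon)$$
holds exactly when $q-p\le N+1-L$, and that
$$\kappa\int_{\mathrm{SO}(N)}\chi_\lambda\mathcal R\,du=\sum_\epsilon\frac{\prod_i(\epsilon_ix_i)^{\frac N2(1-\epsilon_i)}\prod_{i,j}(1-x_i^{\epsilon_i}y_j)}{\prod_{i<j}(1-x_i^{\epsilon_i}x_j^{\epsilon_j})\prod_{i\le j}(1-y_iy_j)}\,s_\lambda(y|x^\epsilon)$$
holds exactly when $q-p\le N-1-L$. Here $\kappa=2$ if $2L=N$, and $\kappa=1$ otherwise.

For $\lambda=0$, the last two rows of the table give the second sum with an extra sign $\prod\epsilon_i$. Averaging the two components gives the formula for $\mathrm O(N)$. So Theorem 2 contains all cases of the theorem of [HPZ].

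### More denominators than numerators

Let
$$\omega^A_\lambda=\frac{(1-t)^n}{(t)_n}\sum_{w\in\mathfrak S_n}w\big(z^\lambda/\gamma^A(z^{-1})\big).$$
This is a symmetric polynomial, $\omega_0^A=1$, and at $t=0$ it is the Schur polynomial [M1, III.1]. For $k\in\mathbb N^q$, let $y^{[k]}$ be the list of the numbers $t^my_j$ with $0\le m<k_j$.

**Proposition 3.** *Let $q>p$ and $0<t<1$. Assume $y_j\ne0$ and $y_i/y_j\notin t^{\mathbb Z}$ for $i\neq j$. Then $I_\lambda=\sum_{|k|=n}B_k\,\omega_\lambda^A(y^{[k]})$, where*
$$B_k=\frac{(t)_{|k|}\prod_{i,j}(x_iy_j)_{k_j}(t^{1-k_j}x_i/y_j)_{k_j}}{\prod_{i,j}(t^{1+k_i-k_j}y_i/y_j)_{k_j}\prod_{i<j}(y_iy_j)_{k_i+k_j}\prod_j(ay_j)_{k_j}(by_j)_{k_j}} .$$
*If $t=0$, $q-p\ge n$, and the $y_j$ are distinct and nonzero, the same formula holds with the sum restricted to $k\in\{0,1\}^q$.*

This formula is not of Weyl type, and its number of terms depends on $n$. Since $2n+1-d-L\ge n-1$, Theorem 2 and Proposition 3 together give a finite formula for the twisted Haar average for **all** $N,p,q,\lambda$.

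### Large rank

**Corollary 4.** *Let $0<t<\tau<1$ and $p=q\ge1$. As $n\to\infty$, uniformly for $x$ in a neighbourhood of the unit torus and $|y_j|<1$,*
$$I_0(x,y)=\sum_\epsilon\prod_ix_i^{n(1-\epsilon_i)}Z(x^\epsilon,y)+O\big(\tau^n|Z(0,y)|\big).$$
*In particular, take $x_i=e^{-\psi_i/n}$ and $y_j=e^{-\phi_j/n}$, with $\operatorname{Re}\phi_j>0$ and the $2p$ numbers $\pm\psi_i$ distinct. For each row of the table, $\lim_{n\to\infty} I_0$ exists and equals its value for Haar measure.*

## 3. Proof of Theorem 1(b)

### One integration

Write $F_n=\gamma f$ in $n$ variables. Suppose that the $y_j$ are distinct and nonzero, and fix $z_2,\dots,z_n$ on the unit circle. The factors of $F_n$ that involve $z=z_1$ are
$$\frac{1-z^2}{(1-az)(1-bz)}\cdot\frac{\prod_i(1-x_iz^\pm)}{\prod_j(1-y_jz^\pm)}\cdot\prod_{s>1}\frac{(1-zz_s^\pm)}{(1-tzz_s^\pm)} .$$
In the closed unit disc the only possible poles are $0$ and the $y_j$. At the origin the expression is $O(z^{q-p})$, and if $p=q$ its value there is $X/Y$.

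Let $T_j$ be the substitution $y_j\mapsto ty_j$. At $z=y_j$, the last product turns each remaining denominator $(1-y_jz_s^\pm)$ into $(1-ty_jz_s^\pm)$. Therefore
$$\operatorname*{Res}_{z_1=y_j}F_n\frac{dz_1}{z_1}=r_j(y)\,T_jF_{n-1},\qquad r_j(y)=\frac{\prod_i(1-x_iy_j^\pm)}{(1-ay_j)(1-by_j)\prod_{i\ne j}(1-y_iy_j^\pm)} .\tag{6}$$

For the rest of this section $p=q$. Both sides of (4) are continuous in $t$ and $y$, so we may assume $t>0$, $y_j\ne0$ and $y_i/y_j\notin t^{\mathbb Z}$ for $i\ne j$. Define operators on functions of $y$ by
$$E_m=\frac1Y\Big(\delta_{m,0}-\sum_j\frac{y_j^m}{\prod_{i\ne j}(1-y_j/y_i)}\,T_j\Big)\quad(m\ge0),\qquad E_\lambda=E_{\lambda_1}\cdots E_{\lambda_n}.$$

**Lemma 5.** *We have $I_\lambda=X^n\,C(y)^{-1}E_\lambda C(y)$ and $Q_\lambda(y|v)=V^n\,\Pi^{-1}E_\lambda\Pi$.*

*Proof.* We use the elementary identity
$$\frac{\prod_i(1-v_i/y_j)}{\prod_{i\ne j}(1-y_i/y_j)}=-\frac VY\cdot\frac{\prod_i(1-y_j/v_i)}{\prod_{i\ne j}(1-y_j/y_i)}\tag{7}$$
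and the ratios
$$\frac{T_jC(y)}{C(y)}=\frac{\prod_i(1-y_jx_i^\pm)}{(1-ay_j)(1-by_j)\prod_{i\ne j}(1-y_iy_j)},\qquad\frac{T_j\Pi}\Pi=\prod_i(1-y_j/v_i).$$
Taking $v=x$ in (7) gives
$$r_j(y)=-\frac XY\cdot\frac1{\prod_{i\ne j}(1-y_j/y_i)}\cdot\frac{T_jC(y)}{C(y)} .$$
Now integrate (1) in $z_1$. The origin contributes only if $\lambda_1=0$. With $\lambda^-=(\lambda_2,\dots,\lambda_n)$ and $I_{\lambda^-}$ taken in rank $n-1$, we get
$$I_\lambda=X\,C(y)^{-1}E_{\lambda_1}\big(C(y)\,I_{\lambda^-}\big).$$

Integrate (2) in $z_1$ in the same way. The origin contributes $\delta_{\lambda_1,0}(V/Y)Q_{\lambda^-}$. The pole at $y_j$ contributes $y_j^{\lambda_1}T_jQ_{\lambda^-}$ times the left side of (7). Hence $Q_\lambda=V\,\Pi^{-1}E_{\lambda_1}(\Pi\,Q_{\lambda^-})$. Both claims follow by induction on $n$. ∎

The same operator thus produces $I_\lambda$ from $C$ and $Q_\lambda$ from $\Pi$. We connect the two by a reproducing kernel. Put $\beta=Y/V$.

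**Lemma 6.** *If $G$ is symmetric and holomorphic near the closed polydisc of radius $\rho$, and $|y_j|<\rho$, then*
$$G(y)=\frac{(t)_\infty^{p-1}}{p!}\oint_{|v_i|=\rho}G(v)\,(t\beta)_\infty\,\Pi\,\Delta(v)\,[dv].$$

*Proof.* Let $P_\nu$ be the Macdonald polynomials in $p$ variables with parameters $(t,0)$, and let $N_\nu=\prod_{i<p}(t)_{\nu_i-\nu_{i+1}}$. They form a homogeneous basis of the symmetric polynomials. By [M1, VI, (4.13), (4.17), (6.19), (9.5) and §9, Example 1], they satisfy $P_{\nu+(1^p)}(v)=VP_\nu(v)$ and
$$\Pi=\sum_\nu\frac{P_\nu(y)P_\nu(v^{-1})}{N_\nu\,(t)_{\nu_p}},\qquad\frac{(t)_\infty^{p-1}}{p!}\oint P_\nu(v)P_\eta(v^{-1})\Delta(v)[dv]=N_\nu\,\delta_{\nu\eta}.$$
Separate the part $\nu_p$ and use Euler's identity $\sum_m\beta^m/(t)_m=1/(\beta)_\infty$. This gives
$$(t\beta)_\infty\Pi=\frac1{1-\beta}\sum_{\nu_p=0}\frac{P_\nu(y)P_\nu(v^{-1})}{N_\nu}=\sum_\nu\frac{P_\nu(y)P_\nu(v^{-1})}{N_\nu}.$$
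Grouped by degree, this series converges uniformly on the contour. Orthogonality proves the lemma for $G=P_\nu$. The general case follows from the uniformly convergent homogeneous expansion of $G$. ∎

**Lemma 7.** *We have $E_\lambda\big[(t\beta)_\infty\Pi\big]=(t)_{n-L}\,(t^{n+1}\beta)_\infty\,E_\lambda\Pi$.*

*Proof.* Lemma 5 with $n=1$ and $\lambda=0$ gives $E_0\Pi=\Pi/V$. So $D=1-YE_0$ satisfies $D\Pi=(1-\beta)\Pi$. The operator $D$ is a linear combination of the $T_j$, and each $T_j$ sends $\beta$ to $t\beta$. Hence, for $s\ge1$,
$$E_0\big[(t^s\beta)_\infty\Pi\big]=\frac{(t^s\beta)_\infty-(1-\beta)(t^{s+1}\beta)_\infty}{Y}\,\Pi=(1-t^s)(t^{s+1}\beta)_\infty\frac\Pi V .$$
The $n-L$ factors $E_0$ in $E_\lambda$ act first, and they produce $(t)_{n-L}(t^{n-L+1}\beta)_\infty E_0^{n-L}\Pi$. Each of the other $L$ factors is a linear combination of the $T_j$. Moving it past the function of $\beta$ only replaces $\beta$ by $t\beta$. ∎

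Apply Lemma 6 to $G=C$, and apply the finite difference operator $E_\lambda$ under the integral sign. Lemmas 7 and 5 then give (4). ∎

## 4. Proofs of Theorem 1(a) and Corollary 4

Write the integrand of (4) as $X^n\,\Omega(v)g(v)$, where
$$\Omega=C\Delta,\qquad g(v)=V^{-n}(t^{n+1}Y/V)_\infty\,Q_\lambda(y|v)\,\Pi .$$
Assume first that $y$ is small. Choose $\rho$ as in (b), with $|x_i|^{\pm1}\notin\rho\,t^{\mathbb Z}$ for all $i$. In the region where all $|v_j|\ge\rho$, the function $g$ is holomorphic and is $O(|V|^{L-n})$. The poles of $\Omega$ in each $v_j$ are at most simple and lie at the fixed points $t^{-m}x_i^{\pm1}$, $m\ge0$.

**Step 1: a shift identity.** We claim that
$$\Omega(t^{-k}u)=\Omega(u)\,A_k(u;x),\qquad k\in\mathbb N^p.\tag{8}$$
Use $(t^{-m}w)_\infty=(-w)^mt^{-m(m+1)/2}(t/w)_m(w)_\infty$, and put $\zeta_j=u_j^{2k_j}t^{-k_j(k_j+1)}$. Under $u\mapsto t^{-k}u$, the factors of $\Omega$ change as follows.

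* $(u_i/u_j)_\infty(u_j/u_i)_\infty(u_iu_j)_\infty$ is multiplied by $\displaystyle\zeta_i\zeta_j\,\frac{t^{k_j}u_i-t^{k_i}u_j}{u_i-u_j}\Big(\frac t{u_iu_j}\Big)_{k_i+k_j}$. By symmetry it suffices to check this for $k_i\ge k_j$.
* $(au_j)_\infty(bu_j)_\infty$ is multiplied by $\zeta_j\prod_{m=1}^{k_j}(a-t^m/u_j)(b-t^m/u_j)$.
* The denominator $(u_jx_i^\pm)_\infty$ is multiplied by $\zeta_j\,(tx_i^\pm/u_j)_{k_j}$.

The total exponent of $\zeta_j$ is $(p-1)+1-p=0$, which proves (8).

**Step 2: moving the contours.** Replace each circle $|v_j|=\rho$ by the circle $|v_j|=\rho t^{-M}$, and subtract the residues crossed. In every resulting term we can write $v=t^{-k}u$, where for each $j$ one of the following holds:

* $k_j=M$, and $u_j$ is integrated over $|u_j|=\rho$;
* $k_j\ge0$, and a residue is taken at one of the points $u_j=x_i^{\pm1}$.

Fix $\sigma>|ab|$ with $\theta=\sigma t^{n-L}<1$. For such $u$ we estimate (8), uniformly in $k$ and $M$.

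The denominators $u_i-u_j$ of $A_k$ cancel against $\Delta(u)$. Its other denominators are bounded away from zero, by genericity and the choice of $\rho$. Its numerator factors indexed by $i<j$ are bounded. The remaining numerator factors have product $O(\sigma^{|k|})$, since $(a-t^m/u_j)(b-t^m/u_j)\to ab$. Finally, $g(t^{-k}u)=O(t^{(n-L)|k|})$.

Each term is therefore $O(\theta^{|k|})$. The terms that still contain an integration have total size $O(\theta^M)$, and they vanish as $M\to\infty$. The pure residue terms form an absolutely convergent series.

**Step 3: the residues.** A pure residue term equals $X^n\,\Omega^*(u)A_k(u;x)g(t^{-k}u)$, where
$$\Omega^*(u)=\lim_{v\to u}\Omega(v)\prod_j(1-v_j/u_j).$$
If $u_i=u_j$ for some $i\ne j$, the term vanishes, because $\Delta$ has a double zero there and $A_k$ has at most a simple pole. If $u_iu_j=1$, it vanishes because of the factor $(u_iu_j)_\infty$. So $u$ is a permutation of some $x^\epsilon$. By symmetry the $p!$ permutations contribute equally.

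The functions $\Omega$, $C$ and $A_k(u;\cdot)$ are invariant under inversions of the $x_i$. For $u=x^\epsilon$ we therefore have $A_k(u;x)=A_k(u;u)$ and
$$\Omega^*(u)=\frac{\prod_i(au_i)_\infty(bu_i)_\infty}{(t)_\infty^p\prod_{i\le j}(u_iu_j)_\infty},\qquad
\frac{\Omega^*(u)\;\Pi|_{v=t^{-k}u}}{C(y)}=\frac{Z(u,y)}{(t)_\infty^p}\prod_{i,j}(y_j/u_i)_{k_i}.$$
Also $(X/V)^n=t^{n|k|}\prod_ix_i^{n(1-\epsilon_i)}$ at $v=t^{-k}u$, and $(t)_{n-L}/(t)_\infty=1/(t^{n+1-L})_\infty$. Substituting in (4) gives (3) for small $y$.

The terms of $\Phi_\lambda$ are $O(\theta^{|k|})$ locally uniformly in $y\in\mathbb C^p$. Hence (3) extends to $|y_j|<1$ by analytic continuation. ∎

**Proof of Corollary 4.** The bound $A_k=O(\sigma^{|k|})$ gives $\Phi_0=1+O(t^n)$, uniformly for $|y_j|\le1$ and for $x$ in compact sets of generic points. Consider
$$\mathcal E(x)=\frac1{Z(0,y)}\Big(X^{-n}I_0-\sum_\epsilon\prod_ix_i^{-n\epsilon_i}Z(x^\epsilon,y)\Big)$$
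on the domain $t^{1/2}<|x_i|<t^{-1/2}$. The sum is $W_p$-invariant. Its product with the type $C_p$ Weyl denominator is holomorphic and anti-invariant, hence divisible by that denominator. So $\mathcal E$ is holomorphic.

Choose distinct $\rho_i\in(1,t^{-1/2})$ with $t\prod\rho_i^2<\tau$. The tori $|x_i|=\rho_i^{\pm1}$ consist of generic points, and on them (3) gives $\mathcal E=O(t^n\prod\rho_i^n)$. By the maximum principle the same bound holds for $\rho_i^{-1}\le|x_i|\le\rho_i$. Multiplying by $X^nZ(0,y)$ proves the estimate.

In the scaling limit $Z(0,y)$ grows at most polynomially in $n$, and
$$Z(x^\epsilon,y)\longrightarrow\frac{\prod_{i,j}(\epsilon_i\psi_i+\phi_j)}{\prod_{i\le j}(\epsilon_i\psi_i+\epsilon_j\psi_j)\prod_{i<j}(\phi_i+\phi_j)}\prod_i\Big(\frac{\epsilon_i\psi_i}{\phi_i}\Big)^{\delta}.$$
Here $\delta=1$ if $1\in\{a,b\}$, and $\delta=0$ otherwise. In each row of the table this limit is independent of $t$. For $t=0$, Theorem 2 gives the same limit of $I_0$. ∎

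## 5. Proof of Proposition 3

The functions $z^\lambda\gamma^A$ and $\omega^A_\lambda\gamma^A$ have the same symmetrization over $\mathfrak S_n$, and the other factors in (1) are symmetric. So we may replace $z^\lambda$ by $\omega_\lambda^A$ in (1).

Integrate successively in $z_1,z_2,\dots$ using (6). Since $q>p$, there is never a pole at the origin. We obtain $I_\lambda=\sum_{|k|=n}\tilde B_k\,\omega^A_\lambda(y^{[k]})$, where
$$\tilde B_0=1,\qquad\tilde B_k=\sum_{j:\,k_j>0}\tilde B_{k-e_j}\,r_j(t^{k-e_j}y),\tag{9}$$
and $e_j$ is the $j$th unit vector.

It remains to show that $B_k$ satisfies (9). Put $u=t^ky$. Comparing factors gives, for $k_j>0$,
$$\frac{B_{k-e_j}\,r_j(t^{k-e_j}y)}{B_k}=\frac1{1-t^{|k|}}\cdot\frac{\prod_i(1-u_j/y_i)}{\prod_{i\ne j}(1-u_j/u_i)} .$$
The right side vanishes when $k_j=0$. The residue theorem for $\frac{dw}w\prod_i\frac{1-w/y_i}{1-w/u_i}$ gives
$$\sum_j\frac{\prod_i(1-u_j/y_i)}{\prod_{i\ne j}(1-u_j/u_i)}=1-\prod_i\frac{u_i}{y_i}=1-t^{|k|}.$$
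Hence $\tilde B_k=B_k$.

If $t=0$, each residue deletes one of the $y_j$. At step $r$ the integrand vanishes at the origin to order at least $q-p-r+1$, which is positive when $q-p\ge n$. So only $k\in\{0,1\}^q$ occur. For these $k$, both (9) and $B_k$ are continuous at $t=0$. ∎

## 6. Proof of Theorem 2

Throughout this section $t=0$. Let $S^n_\lambda(x,y)$ be the right side of (5), and put
$$e=2n+2-d-L+p-q .$$
We must show that $\kappa I_\lambda=S^n_\lambda$ exactly when $e\ge1$.

**Step 1: removing a numerator.** Let $\bar\lambda=(\lambda_1-1,\dots,\lambda_L-1)$. By (2) with $L$ integration variables,
$$s_\lambda(y|v,w)=(-w)^Ls_{\bar\lambda}(y|v)+O(w^{L-1})\qquad(w\to\infty).$$
Add a variable $\xi$ to $x$ and let $\xi\to0$. The terms of $S_\lambda^n((x,\xi),y)$ in which $\xi$ is not inverted tend to $S_\lambda^n(x,y)$. The other terms contain the additional factor
$$\xi^{2n}\,\frac{(1-a/\xi)(1-b/\xi)\prod_j(1-y_j/\xi)}{(1-\xi^{-2})\prod_i(1-x_i^{\epsilon_i}/\xi)} .$$
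Since $x_i^{n(1-\epsilon_i)}x_i^{-\epsilon_i}=x_i^{(n+1)(1-\epsilon_i)}/x_i$, we obtain
$$S^n_\lambda((x,\xi),y)=S^n_\lambda(x,y)+O(\xi)+\xi^e\Big(c\,\frac YX\,S^{n+1}_{\bar\lambda}(x,y)+O(\xi)\Big).\tag{10}$$
Up to sign, $c$ is the product of the nonzero entries of $(a,b)$, so $c\ne0$.

On the other hand $I_\lambda((x,0),y)=I_\lambda(x,y)$. So if $e\ge1$, identity (5) for $(p+1,q)$ implies it for $(p,q)$.

**Step 2: sufficiency when $ab=0$ or $L<n$.** Here $\kappa=1$. By Step 1 we may assume $p\ge\max(q,1)$. Pad $y$ with zeros and use (4).

At $t=0$ the integrand is a Laurent polynomial divided by a product of one-variable polynomials. Its degree at infinity in each $v_j$ is at most
$$(p-1)+(p-1)+d-2p+L-n=d-2+L-n<0 .$$
So infinity contributes nothing. The only poles outside the contours are $v_j=x_i^{\pm1}$. The residue computation of Section 4, Step 3, with $k=0$, gives (5).

**Step 3: sufficiency when $ab\ne0$ and $L=n$.** The hypothesis is now $q-p\le n-1$. We may assume $|a|,|b|<1$, because $\gamma$ stays bounded as $(a,b)$ approaches a boundary value radially.

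For $\alpha\in\mathbb Z^n$, let $I^0_\alpha$ and $S^0_\alpha$ be the two sides of (5) with parameters $(0,0)$ in place of $(a,b)$ and denominator variables $(y,a,b)$. They are defined through (1) and (2), with $z^\alpha$ in place of $z^\lambda$. Since $q+2-p\le n+1$, Step 2 gives $I^0_\alpha=S^0_\alpha$ for every partition $\alpha$ with at most $n$ parts.

This equality extends to all $\alpha$ with entries $\ge-1$.

* If $\alpha_n=-1$, both sides vanish. The integrand of (1) is odd under $z_n\mapsto1/z_n$, and the integrand of (2) contains only negative powers of $z_n$.
* Otherwise $\alpha+(n-1,\dots,0)$ has nonnegative entries. Both sides are alternating in this vector, so they vanish or reduce to the case of a partition.

By linearity we may therefore replace $z^\alpha$ by $z^\lambda\prod_r(1-a/z_r)(1-b/z_r)$, all of whose exponents are $\ge-1$. The integral (1) then becomes $I_\lambda(x,y)$, and (2) becomes $s_\lambda(y|v)$. The factor $Z$ with parameters $(0,0)$ and variables $(y,a,b)$ equals $Z(x,y)/(1-ab)$. This proves (5).

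**Step 4: necessity.** Suppose $e\le0$. On both sides of (5), setting $y_j=0$ deletes that variable. So it suffices to disprove (5) when $e=0$. In that case $q=p+2n+2-d-L\ge L$.

Identity (5) holds for $(p+1,q)$, so (10) gives
$$\kappa I_\lambda-S^n_\lambda=c\,\frac YX\,S^{n+1}_{\bar\lambda}.$$
By Step 2, $S^{n+1}_{\bar\lambda}$ is the average $I_{\bar\lambda}$ in rank $n+1$. We show that this average is not identically zero.

At $x=0$, its integrand (1) is the integrand (2) of the ordinary Schur polynomial $s_{\bar\lambda}(y)$, multiplied by a power series in $z$ with constant term $1$ and coefficients polynomial in $y$. Counting total degree in $z$ shows that its lowest homogeneous part in $y$ is $s_{\bar\lambda}(y)$. This is nonzero, because $\bar\lambda$ has at most $L\le q$ parts. Hence (5) fails. ∎
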